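\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb,latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lead}[1]{\langle #1\rangle}

\begin{document}

\title[Determining sets of mutually unbiased bases]{Determination of the
complete set of mutually unbiased bases by few of its members in Hilbert
spaces of prime dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Hilbert space of prime dimension $N$ the finite Heisenberg group
provides a complete set of $N+1$ mutually unbiased bases. We show that a
vanishing fraction of these bases already determines all the others. Call a
subset determining if the only vectors unbiased to it are those of the
remaining bases. It was known that every subset of at least $N+1-\sqrt N$
bases is determining. We prove that, for each $\varepsilon>0$, almost every
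subset of $(2+\varepsilon)\sqrt N$ bases is determining, and that
$O(N(\log\log N)^2/\log N)$ consecutive bases form an explicit determining
subset. The proof reduces the Heisenberg group modulo a prime above $N$ and
attaches to every other unbiased vector a binary form of small rank.
\end{abstract}

\section{Introduction}
A quantum state which makes the outcome of one measurement certain may leave
the outcome of another completely random. For systems with $N$ levels this
extreme form of complementarity was described by Schwinger
\cite{Schwinger}, and the two measurement bases are now called
\textit{mutually unbiased}. At most $N+1$ bases can be pairwise unbiased.
Ivanovi\'c \cite{Ivanovic} attained this number for prime $N$, and Wootters
and Fields \cite{WF} for prime powers, in both cases with a view to state
determination. Bandyopadhyay \textit{et al} \cite{Band} obtained the bases
as eigenbases of elements of the finite Heisenberg group. For prime $N$,
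\v{S}ulc and Tolar \cite{ST} derived them from the partition of the finite
phase space into $N+1$ directions and from the action of $SL(2,\Z_N)$. We
call these bases \textit{standard}.

The construction shows that, once some standard bases have been chosen, the
vectors of all the other standard bases are unbiased to them. Our subject is
the converse: how many standard bases must be chosen so that no further
unbiased vector exists? After that many choices the construction is forced,
because a set of mutually unbiased bases containing the chosen ones can
only consist of standard bases.

Uniqueness of the complete set is known for $N\leq5$ \cite{BWB} and, by the
recent work of Yang \textit{et al} \cite{Yang}, for $N=7$. For larger primes
it is open. To our knowledge the best bound for general $N$ in the question
above is $N+1-\sqrt N$, due to Nietert, Szil\'agyi and Weiner \cite{NSW}. We
show that about $2\sqrt N$ bases suffice for almost every choice
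(Theorem~4), and that $o(N)$ bases suffice if they are taken in the order
in which they are generated in \cite{ST} (Theorem~5). Both statements follow
from an algebraic restriction which holds for every choice of bases
(Theorem~3).

\section{Unbiased vectors and determining sets of bases}
Orthonormal bases will be identified if they differ only in the phases and
the order of their vectors.

{\bf Definition 1}. \textit{A unit vector $\psi\in\mathbb{C}^N$ is unbiased
to an orthonormal basis if $|\langle u|\psi\rangle|^2=1/N$ for every vector
$u$ of the basis. Two bases are mutually unbiased if all vectors of one are
unbiased to the other. A set of $N+1$ mutually unbiased bases is called
complete.}

{\bf Definition 2}. \textit{A subset $S$ of a complete set $\mathcal M$ is
determining if every unit vector unbiased to all bases of $S$ belongs, up to
a phase, to a basis of $\mathcal M\setminus S$.}

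A subset of $\mathcal M$ containing a determining subset is again
determining. Vectors from different bases of $\mathcal M$ are never
orthogonal, so a basis unbiased to a determining subset $S$ is itself a
member of $\mathcal M$. Hence every set of mutually unbiased bases which
contains $S$ lies in $\mathcal M$. In particular, $S$ has exactly one
completion.

{\bf Theorem 1} \cite{NSW}. \textit{Every subset of at least $N+1-\sqrt N$
bases of a complete set in $\mathbb{C}^N$ is determining.}

It is also shown in \cite{NSW} that this bound is sharp when $N$ is the
square of a prime. An improvement must therefore use the arithmetic of $N$.

\section{Standard mutually unbiased bases for prime $N$}
From now on $N$ is an odd prime and $\omega=\exp(2\pi\rmi/N)$. We regard
vectors as functions on $\Z_N$ and put
\begin{equation}
(Qf)(j)=\omega^jf(j),\qquad (Pf)(j)=f(j+1),\qquad PQ=\omega QP .
\end{equation}
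A \textit{direction} is a class of proportional nonzero points $(a,b)$ of
the phase space $\Z_N\times\Z_N$. The $N+1$ directions are represented by
$(1,0)$ and $(t,1)$, $t\in\Z_N$. The eigenbasis $\B_{(a,b)}$ of $Q^aP^b$
depends only on the direction, and we identify a set of standard bases with
the corresponding set of directions.

{\bf Theorem 2} \cite{Band,Balian,ST}. \textit{The bases $\B_{(a,b)}$ form a
complete set. For every $A\in SL(2,\Z_N)$ there is a unitary operator which
maps $\B_{(a,b)}$ to $\B_{(a,b)A}$ for all $(a,b)$.}

In particular, any two standard bases can be moved to $\B_{(1,0)}$ and
$\B_{(0,1)}$ while the others are permuted. In \cite{ST} the bases are
produced in the order $\B_{(1,0)},\B_{(0,1)},\B_{(1,1)},\B_{(2,1)},\dots$,
by a Fourier transform followed by iterations of one diagonal operator.

The operator $U_t=Q^tP$ satisfies $U_t^N=1$ and has simple spectrum. So
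$\psi$ is unbiased to $\B_{(t,1)}$ exactly when
$\langle\psi|U_t^s\psi\rangle=0$ for $s=1,\dots,N-1$. If $\psi$ is also
unbiased to $\B_{(1,0)}$, then $f=\sqrt N\psi$ has modulus one, and the
condition becomes
\begin{equation}\label{unb}
\sum_{j\in\Z_N}\frac{(U_t^sf)(j)}{f(j)}=N\delta_{s0},\qquad s=0,1,\dots,N-1 .
\end{equation}
For $t=0$ these are the equations of cyclic $N$-roots. Haagerup
\cite{Haagerup} proved that they have finitely many solutions up to a
scalar factor. Solutions whose values are $N$-th roots of unity are
standard, by the theorem on planar functions \cite{Gluck,Hiramine,RS}. For
every prime $N\geq7$, however, there are non-standard solutions of modulus
one \cite{Bjorck,Benoist}, so that two bases are not determining. We are
going to study the equations \eref{unb} for several values of $t$ at once,
without any assumption on the values of $f$.

\section{Finite Heisenberg group and its reduction modulo $N$}
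The equations \eref{unb} contain no complex conjugation, so they can be
reduced modulo a prime. This device is applied to Hadamard matrices of order
seven in \cite{Yang}. Fix a field isomorphism of $\mathbb{C}$ with the
algebraic closure of the field of $N$-adic numbers. It gives a valuation $v$
on $\mathbb{C}$ with $v(N)=1$ and $v(\omega-1)=1/(N-1)$. Let
$\Oo=\{v\geq0\}$ and $\mm=\{v>0\}$. The residue field $K=\Oo/\mm$ is
algebraically closed and contains $\Z_N$. From here on a bar denotes
reduction modulo $\mm$.

Choose $\tau$ with $\tau^2=\omega-1$ and put
\begin{equation}
x=\frac{Q-1}{\tau},\qquad y_t=\frac{U_t-1}{\tau},\qquad y=y_0 .
\end{equation}
With this scaling the relation $PQ=\omega QP$ will reduce to the canonical
commutation relation. We identify a function with the operator of
multiplication by it; thus $x$ is also the function $(\omega^j-1)/\tau$. It
takes $N$ distinct values, so $1,x,\dots,x^{N-1}$ is a basis of
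$\mathbb{C}^N$. Define
\begin{equation}
L=\bigoplus_{i=0}^{N-1}\Oo\,x^i,\qquad V=L/\mm L,\qquad
I(f)=\frac{\tau^{N-1}}{N}\sum_{j\in\Z_N}f(j).
\end{equation}

{\bf Lemma 1}. \textit{The lattice $L$ is a ring, and $V=K[x]/(x^N)$. The
operators $Q$, $P$ and $y_t$ preserve $L$. On $V$ the first two induce the
identity, and $y_t$ induces $\partial+tx$, where $\partial=\rmd/\rmd x$.
Moreover $I(L)\subset\Oo$, and $I$ induces the functional which assigns to
$H\in V$ its coefficient $\lead{H}$ of $x^{N-1}$.}

\textit{Proof:} The identity $(1+\tau x)^N=1$ gives
\[
x^N=-\sum_{i=1}^{N-1}{N\choose i}\tau^{i-N}x^i ,
\]
where all coefficients have valuation at least $1/2$. This proves the first
statement. The relation $PQ=\omega QP$ is equivalent to
\[
yx=\omega xy+1+\tau(x+y).
\]
Since $y$ annihilates constants, induction on $i$ shows that $y$ maps $x^i$
to an element of $L$ with reduction $ix^{i-1}$. The statements on the other
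operators follow from $Q=1+\tau x$, $P=1+\tau y$ and
$y_t=Q^ty+(Q^t-1)/\tau$. Finally $\sum_j(\omega^j-1)^i=(-1)^iN$ for
$0\leq i<N$, hence $I(x^i)=(-1)^i\tau^{N-1-i}$. \quad$\Box$

Suppose that $f$ satisfies \eref{unb}, that $F$ is a multiple of $f$ and $G$
a multiple of $1/f$, and let $c$ be the constant $FG$. Expanding
$(U_t-1)^i$ we obtain
\begin{equation}\label{moments}
I(G\cdot y_t^iF)=(-1)^ic\,\tau^{N-1-i},\qquad i=0,1,\dots,N-1 .
\end{equation}
The next lemma is a counterpart in characteristic $N$ of the finiteness
argument of \cite{Haagerup}.

{\bf Lemma 2}. \textit{If $f$ satisfies \eref{unb} for $t=0$, then some
multiple $F$ of $f$ lies in $L$ together with its reciprocal $G=1/F$.}

\textit{Proof:} Choose multiples $F$ of $f$ and $G$ of $1/f$ which lie in
$L$ but not in $\mm L$. Then $c=FG$ belongs to $\Oo$, and it suffices to
show that $c$ is a unit. If $c\in\mm$, then \eref{moments} gives
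$\lead{\bar G\,\partial^i\bar F}=0$ for all $i$. Let $d<N$ be the degree of
$\bar F$. The derivatives of $\bar F$ span all polynomials of degree at most
$d$, so the coefficients of $x^{N-1},\dots,x^{N-1-d}$ in $\bar G$ vanish.
The product $\bar F\bar G$ is then a nonzero polynomial of degree at most
$N-2$. This contradicts $\bar F\bar G=\bar c=0$ in $V$. \quad$\Box$

With this normalization, the reduction of \eref{moments} reads
\begin{equation}\label{reduced}
\lead{\bar G\,(ax+b\partial)^i\bar F}=\delta_{i,N-1},\qquad i=0,1,\dots,N-1,
\end{equation}
for every $(a,b)=(t,1)$ for which \eref{unb} holds. It is also true for
$(a,b)=(1,0)$, because $\bar F\bar G=1$.

We shall need to recognize a standard vector from its reduction.

{\bf Lemma 3}. \textit{Let $F,G$ be as in Lemma 2. If
$\bar G\,\partial\bar F=c_0+c_1x$ with $c_0,c_1\in K$, then $F$ is an
eigenvector of some $U_t$.}

\textit{Proof:} Conjugation by $\bar F$ turns $\partial$ into
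$\partial+c_0+c_1x$. Hence \eref{reduced} gives
\[
1=\lead{\bar G\,\partial^{N-1}\bar F}
=\lead{(\partial+c_0+c_1x)^{N-1}1}=c_1^{N-1}.
\]
So $c_1$ is the residue of an integer $u$ with $1\leq u<N$. Put $t=N-u$. By
Lemma~1 the function $G\cdot y_tF\in L$ reduces to the constant $c_0$.
Therefore
\[
\varphi:=G\cdot U_tF=1+\tau\,G\cdot y_tF
\]
has the form $\varphi=\varphi(0)(1+\tau g)$ with $g\in\mm L$ and $g(0)=0$.
If $g=0$, then $F$ is an eigenvector of $U_t$.

Suppose that $g\neq0$, and write $g=\gamma h$ with $0\neq\gamma\in\mm$ and
$h\in L\setminus\mm L$. Since $h(0)=0$, the polynomial $\bar h$ has degree
$d$ with $1\leq d<N$. Conjugation by $F$ turns $P=Q^uU_t$ into
$Q^u\varphi P$. Thus \eref{unb}, taken for $U_0=P$, says that the operator
$A=Q^u(1+\tau\gamma h)P$ satisfies $I(A^s1)=0$ for $1\leq s<N$. The same is
true of $U_u$, since $U_u^s1$ is a multiple of a nontrivial character. It
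follows that $I(q(A)1)=I(q(U_u)1)$ for every polynomial $q$ of degree less
than $N$. We have $(A-1)/\tau=y_u+\gamma Q^uhP$, so with $l=N-d$ we get
\[
I\left((y_u+\gamma Q^uhP)^l1\right)=I(y_u^l1).
\]
Expand the left side, cancel the common term, divide by $\gamma$ and reduce
modulo $\mm$. The result is
\[
\sum_{i=0}^{l-1}\lead{(\partial+ux)^i\,\bar h\,(\partial+ux)^{l-1-i}1}=0 .
\]
Each polynomial in this sum has degree $d+l-1=N-1$ and leading coefficient
$u^{l-1}h_d$, where $h_d$ is the leading coefficient of $\bar h$. The sum is
thus $lu^{l-1}h_d$, which is nonzero because $1\leq l<N$. This contradiction
shows that $g=0$. \quad$\Box$

\section{Binary forms attached to unbiased vectors}
Consider a nonzero binary form over $K$ of degree $m<N$,
\[
\chi(a,b)=\sum_{i=0}^m{m\choose i}c_i\,a^ib^{m-i},
\]
and its Hankel matrices $H_j=(c_{i+l})_{0\leq i\leq j,\ 0\leq l\leq m-j}$
for $j=0,\dots,m$. The largest of their ranks will be called the
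\textit{rank} $r$ of $\chi$. It is invariant under invertible linear
substitutions and satisfies $r\leq m/2+1$. We use three classical facts,
valid because the characteristic exceeds $m$. For the first two, which go
back to Sylvester, see \cite[section 1.3]{IK}; for the third see
\cite{Eisenbud,Conca}.

\begin{itemize}
\item[(F1)] The rank of $H_j$ is $\min(j+1,r,m+1-j)$. The sum of these ranks
over $j$ is therefore $r(m+2-r)$.
\item[(F2)] There is a decomposition
$\chi=\sum_{i=1}^sg_i\lambda_i^{m-r_i+1}$, where the $\lambda_i$ are
pairwise non-proportional linear forms, $g_i$ is a nonzero form of degree
$r_i-1$, and $r_1+\dots+r_s=r$.
\item[(F3)] For $2r\leq m$, the forms of degree $m$ and rank at most $r$
make up an irreducible subvariety of the projective space $\mathbb{P}^m$, of
dimension $2r-1$ and degree ${m-r+1\choose r}$.
\end{itemize}

In the study of directions determined by a set in a finite plane, one
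converts equidistribution in many directions into the vanishing of power
sums of low degree \cite{LS,BG}. The following proof takes the same first
step for the non-commuting variables $x$ and $\partial$. It then bounds the
rank of the first moments which do not vanish.

{\bf Theorem 3}. \textit{Let $S$ be a set of $n\geq2$ standard bases which
is not determining. Then there is a nonzero binary form over $K$ which
vanishes at all directions of $S$ and whose degree $m<N$ and rank $r$
satisfy}
\begin{equation}\label{rankbound}
r\geq2,\qquad r(m+2-r)\leq N .
\end{equation}
\textit{In particular}
\begin{equation}\label{range}
n\leq m<N/2,\qquad r<2N/m .
\end{equation}

\textit{Proof:} Let $\psi$ be a non-standard vector unbiased to $S$. By
Theorem~2 and the invariance of rank we may assume that $S$ contains
$(1,0)$ and $(0,1)$. Take $F$ and $G$ from Lemma~2, and for an operator $A$
on $V$ put
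\[
\varrho(A)=\lead{\bar G\cdot A\bar F}.
\]
Let $W_j$ be the span of the operators $x^i\partial^l$ with $i+l\leq j$.
Because $\partial x-x\partial=1$, we have $W_iW_j\subset W_{i+j}$, and
reordering a word of length $j$ in $x$ and $\partial$ changes it by an
element of $W_{j-1}$. Let $m$ be the least integer such that $\varrho$ does
not vanish on $W_m$. Since $\varrho(1)=0$ and $\varrho(x^{N-1})=1$, we have
$1\leq m\leq N-1$.

If $m=N-1$, then $\varrho(x^i\partial)=0$ for $0\leq i\leq N-3$. This says
that $\bar G\,\partial\bar F$ has degree at most one. By Lemma~3 the vector
$\psi$ would be standard. Hence $m\leq N-2$.

Put $c_i=\varrho(x^i\partial^{m-i})$. These numbers are not all zero, so
\[
\chi(a,b):=\varrho\left((ax+b\partial)^m\right)
=\sum_{i=0}^m{m\choose i}c_i\,a^ib^{m-i}
\]
is a nonzero form. By \eref{reduced} it vanishes at all directions of $S$.
Having two distinct zeros, it is not a power of a linear form, and (F2)
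gives $r\geq2$.

To bound the rank, note that $H_j$ is the matrix of the numbers
$\varrho(BA)$, where $A$ runs over the monomials $x^i\partial^{j-i}$ and $B$
over the monomials $x^l\partial^{m-j-l}$. For each $j$ select monomials
$A_{j\alpha}\in W_j$ and $B_{j\beta}\in W_{m-j}$ which index an invertible
submatrix of $H_j$ of maximal size. If $j<j'$, then
$B_{j'\beta}A_{j\alpha}\in W_{m-1}$ and so
$\varrho(B_{j'\beta}A_{j\alpha})=0$. The matrix of all the numbers
$\varrho(B_{j'\beta}A_{j\alpha})$ is thus block triangular with invertible
diagonal blocks. Consequently the vectors $A_{j\alpha}\bar F$ are linearly
independent in $V$. By (F1) there are $r(m+2-r)$ of them, and $\dim V=N$.
This proves \eref{rankbound}.

A nonzero form of degree $m$ has at most $m$ zeros, so $n\leq m$. For
$2\leq r\leq m/2+1$ the number $r(m+2-r)$ is at least $2m$ and is greater
than $rm/2$. As $N$ is odd, \eref{range} follows. \quad$\Box$

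\section{Small determining sets of bases for $N$ prime}
By Theorem~3, a set which is not determining consists of zeros of a form
depending on fewer than $4N/n$ parameters. Once $n$ exceeds $2\sqrt N$,
there are fewer parameters than zeros. Since the parameters range over the
infinite field $K$, turning this observation into a count requires control
of degrees.

{\bf Theorem 4}. \textit{For every $\varepsilon>0$ there is a constant $C$
with the following property. If $N$ is an odd prime and
$(2+\varepsilon)\sqrt N\leq n\leq N+1$, then among all sets of $n$ standard
bases the proportion of those which are not determining is at most
$N^C2^{-n}$.}

\textit{Proof:} By \eref{range} we may assume $n<N/2$. Choose distinct
directions $t_1,\dots,t_n$ one after another, uniformly at random. Fix $m$
with $n\leq m<N/2$ and put
\[
r=\lfloor2N/m\rfloor,\qquad\theta=\frac{m}{N+1}<\frac12,\qquad
\delta=1-\frac{4}{(2+\varepsilon)^2}>0 .
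\]
Then $2r\leq4N/n\leq(1-\delta)n$, so (F3) applies. Let $\pi_m$ be the
probability that some nonzero form of degree $m$ and rank at most $r$
vanishes at all the chosen directions. By Theorem~3, the required proportion
is at most $\sum_m\pi_m$.

Define
\[
\beta(l,q)=\sum_{j=0}^q{l\choose j}\theta^{\,l-j},\qquad\beta(l,-1)=0 .
\]
Suppose that $t_1,\dots,t_{n-l}$ have been chosen. Let
$Z\subset\mathbb{P}^m$ be an irreducible variety of dimension $q$ whose
forms all vanish at these directions. We claim that, with conditional
probability at most $\beta(l,q)\deg Z$, some form in $Z$ vanishes also at
the remaining $l$ directions.

For $l=0$ the claim is trivial. For $l>0$, vanishing at the next direction
defines a hyperplane in $\mathbb{P}^m$. Any one form of $Z$ has at most $m$
zeros, and $n-l$ of them have been used. So the hyperplane contains $Z$ with
probability at most
\[
\frac{m-(n-l)}{N+1-(n-l)}\leq\theta .
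\]
Otherwise, by B\'ezout's theorem, the intersection is empty or is a union of
irreducible varieties of dimension $q-1$ and of total degree at most
$\deg Z$. By induction the probability in question is at most
\[
\left[\theta\,\beta(l-1,q)+\beta(l-1,q-1)\right]\deg Z=\beta(l,q)\deg Z ,
\]
which proves the claim. Applied to the variety in (F3), it gives
\begin{equation}\label{prob}
\pi_m\leq{m-r+1\choose r}\sum_{j=0}^{2r-1}{n\choose j}\theta^{\,n-j}.
\end{equation}

Put $z=2N/m$, so that $r\leq z\leq m$. The function $(\rme m/r)^r$ increases
for $0<r\leq m$, and $\log w\leq\sqrt w$ for $w>0$. Hence
\[
{m-r+1\choose r}\leq\left(\frac{\rme m}{z}\right)^z
=\exp\left(\frac{2N}{m}\log\frac{\rme m^2}{2N}\right)
\leq\exp\sqrt{2\rme N}\leq\rme^{2n}.
\]
The sum in \eref{prob} is at most $2^n\theta^{\delta n}$. Fix
$\eta\in(0,1/2)$, depending only on $\varepsilon$, such that
$2\rme^2\eta^\delta\leq1/2$. For $m\leq\eta N$ we obtain
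$\pi_m\leq2^{-n}$.

For $m>\eta N$ we have $r\leq2/\eta$. The first factor in \eref{prob} is
then at most $N^{2/\eta}$. Since $\theta<1/2$ and $2n<N$, the sum is at most
\[
2^{-n}\sum_{j<2r}(2n)^j\leq2^{-n}N^{4/\eta}.
\]
There are fewer than $N$ values of $m$, so the theorem holds with
$C=1+6/\eta$. \quad$\Box$

Theorem~4 does not name a particular determining set. We now show that a
short segment of the sequence of bases generated in \cite{ST} is one. The
proof uses Stepanov's method of auxiliary polynomials \cite{Stepanov}.
Additive shifts enter that method in a related way in \cite{HP}.

{\bf Theorem 5}. \textit{Let $N$ be a sufficiently large prime and let}
\[
24\,\frac{N(\log\log N)^2}{\log N}\leq n\leq N .
\]
\textit{Then any $n$ consecutive bases
$\B_{(t_0,1)},\B_{(t_0+1,1)},\dots,\B_{(t_0+n-1,1)}$ form a determining
set.}

\textit{Proof:} Put $R=\log N/(12(\log\log N)^2)$, so that $n\geq2N/R$.
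Suppose that the set is not determining, and let $\chi$ be the form given by
Theorem~3. Its rank satisfies $2\leq r<R$. Put $w=m-r+1$. By (F2),
\[
\chi(t,1)=\sum_{i=1}^sp_i(t)z_i(t),\qquad z_i(t)=\lambda_i(t)^w,\qquad
s\leq r .
\]
Here the $p_i$ are nonzero polynomials of degree less than $r$. Each
$\lambda_i$ is of the form $t-\alpha_i$ with distinct $\alpha_i\in K$,
except that one of them may be the constant $1$. We have $s\geq2$, since
otherwise $\chi$ would have at most $r<n$ distinct zeros.

We use the parameters
\[
\mu=\lceil R^2\rceil,\qquad d=\lceil r\log3\mu\rceil,\qquad D=\mu rd,\qquad
M=s^d .
\]
The first three are bounded by powers of $\log N$. For large $N$ we have
$d\leq3R\log R$, hence $M\leq\exp(3R\log^2R)\leq N^{1/4}$. Consequently
\begin{equation}\label{sizes}
E:=MD+M^2rd<N^{2/3}<w<N/2 .
\end{equation}

Choose integers $j_1,\dots,j_d$ between $0$ and $dr^2$ such that all the
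points $\alpha_i-j_l$ are distinct. This is possible because each earlier
choice forbids at most $r^2$ values. For $\nu\in\{1,\dots,s\}^d$ put
\[
Y_\nu(t)=\prod_{l=1}^dz_{\nu_l}(t+j_l),\qquad
h(t)=\prod_{l=1}^d\prod_{i=1}^s\lambda_i(t+j_l).
\]
Then $\deg h\leq rd$, and $hY_\nu'/Y_\nu$ is a polynomial of degree less
than $rd$. By induction on $k$, for every polynomial $A$,
\begin{equation}\label{deriv}
h^k(AY_\nu)^{(k)}=A^{[k,\nu]}Y_\nu ,
\end{equation}
where $A^{[k,\nu]}$ is a polynomial which depends linearly on $A$ and has
degree at most $\deg A+krd$.

The first step is to construct a polynomial
\[
\Phi=\sum_\nu A_\nu Y_\nu,\qquad\deg A_\nu<D,
\]
with many zeros of high multiplicity. Let $T$ be the set of $t\in\Z_N$ such
that $\chi(t+j_l,1)=0$ for all $l$, while $h(t)$ and
$\Pi(t)=\prod_lp_s(t+j_l)$ are nonzero. It has at least
$n-dr^2-2rd\geq n-2dr^2$ elements. On $T$ we may replace
$(p_sz_s)(t+j_l)$ by $-\sum_{i<s}(p_iz_i)(t+j_l)$ for each $l$. Together
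with \eref{deriv} this gives, for $t\in T$ and $0\leq k<\mu$,
\[
\Pi(t)\,h(t)^k\,\Phi^{(k)}(t)
=\sum_{\nu\in\{1,\dots,s-1\}^d}C_{k\nu}(t)Y_\nu(t).
\]
The polynomials $C_{k\nu}$ depend linearly on the $A_\nu$ and have degree
less than $D+\mu rd=2D$. Requiring all of them to vanish imposes at most
$2D\mu(s-1)^d$ linear conditions on $Ds^d$ unknown coefficients. Since
$(1-1/s)^d\leq\rme^{-d/r}\leq1/(3\mu)$, there is a solution in which not all
$A_\nu$ are zero. As $\mu<N$, the resulting $\Phi$ vanishes to order at
least $\mu$ at every point of $T$.

The second step is to show that $\Phi\neq0$. Otherwise the nonzero terms
$A_\nu Y_\nu$ are linearly dependent over $K(t^N)$, the field of constants
of the differential field $K(t)$. Take a minimal dependent subfamily
$f_1,\dots,f_u$, with indices $\nu^1,\dots,\nu^u$, and a relation
$\sum b_if_i=0$. Then $2\leq u\leq M$, and all $b_i\in K(t^N)$ are nonzero.
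Proper subfamilies are independent over the constants and therefore have
nonzero Wronskians $\mathcal W$. By multilinearity and \eref{deriv},
\[
-\frac{b_1}{b_2}
=\frac{\mathcal W(f_2,f_3,\dots,f_u)}{\mathcal W(f_1,f_3,\dots,f_u)}
=\frac{Y_{\nu^2}}{Y_{\nu^1}}\cdot\frac{\Delta_2}{\Delta_1},
\]
where $\Delta_1$ and $\Delta_2$ are nonzero polynomials of degree at most
$E$. Since $\nu^1\neq\nu^2$, the quotient $Y_{\nu^2}/Y_{\nu^1}$ has order
$\pm w$ at one of the points $\alpha_i-j_l$. The order of
$\Delta_2/\Delta_1$ there lies between $-E$ and $E$, while the order of
$b_1/b_2$ is a multiple of $N$. This contradicts \eref{sizes}.

We can now compare the number of zeros of $\Phi$ with its degree:
\[
\mu(n-2dr^2)\leq D+dm .
\]
From $rm<2N$ we get $dm=O(N\log R)$. Hence $n=O(N\log R/R^2)$, which
contradicts $n\geq2N/R$ when $N$ is large. \quad$\Box$

{\bf Example} $N=11$. Theorems 4 and 5 are asymptotic, but Theorem~3 can be
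applied directly in small dimensions. Suppose that a set of five standard
bases is not determining. Then \eref{range} and \eref{rankbound} force $m=5$
and $r=2$. The form has five distinct zeros, so by (F2) it can be written as
$\lambda_1^5-\lambda_2^5$. The five directions are thus a projective image
of the fifth roots of unity $\{1,3,4,5,9\}\subset\Z_{11}$.

All quadruples of these roots are projectively equivalent, and $(1,3,4,5)$
has cross-ratio $7$. This is not one of the harmonic values $10$, $2$, $6$.
Hence five directions which include a harmonic quadruple are always
determining. The directions $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$ are harmonic,
and so the eigenbases of
\[
Q,\quad P,\quad QP,\quad Q^2P,\quad Q^3P
\]
determine the other seven standard bases. Theorem~1 requires nine bases in
this dimension.

\section{Concluding remarks}
In prime dimensions the complete set constructed from the finite phase space
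is the only maximal extension of almost any $(2+\varepsilon)\sqrt N$ of its
members. The least size of a determining set therefore lies between $3$ and
$(2+o(1))\sqrt N$ as $N\to\infty$ through the primes. We do not know whether
it is bounded. The constant $2$ is the limit of the present argument: for
$2\leq n\leq2\sqrt N-2$, the product of the $n$ linear forms vanishing at
the given directions always satisfies \eref{rankbound}.

We have not proved that \textit{every} set of $o(N)$ standard bases beyond
some threshold is determining. For arbitrary sets, \eref{range} gives only
the threshold $(N+1)/2$. The form $a^m-b^m$ with $m=(N-1)/2$ has rank two
and vanishes at $m$ directions, so sets with such multiplicative structure
call for an argument beyond Theorem~3. It also remains open whether every
complete set in a prime dimension $N\geq11$ is standard. Our results show
that a non-standard one, in whatever position, contains almost none of the
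sets of $\lceil(2+\varepsilon)\sqrt N\rceil$ standard bases and none of the
segments of Theorem~5.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Schwinger} Schwinger J 1960 Unitary operator bases
\textit{Proc. Natl Acad. Sci. USA} \textbf{46} 570

\bibitem{Ivanovic} Ivanovi\'c I D 1981 Geometrical description of quantal
state determination \textit{J. Phys. A: Math. Gen.} \textbf{14} 3241

\bibitem{WF} Wootters W K and Fields B D 1989 Optimal state-determination by
mutually unbiased measurements \textit{Ann. Phys.} \textbf{191} 363

\bibitem{Band} Bandyopadhyay S, Boykin P O, Roychowdhury V and Vatan F 2002
A new proof for the existence of mutually unbiased bases
\textit{Algorithmica} \textbf{34} 512

\bibitem{ST} \v{S}ulc P and Tolar J 2007 Group theoretical construction of
mutually unbiased bases in Hilbert spaces of prime dimensions
\textit{J. Phys. A: Math. Theor.} \textbf{40} 15099

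\bibitem{BWB} Brierley S, Weigert S and Bengtsson I 2010 All mutually
unbiased bases in dimensions two to five \textit{Quantum Inf. Comput.}
\textbf{10} 803

\bibitem{Yang} Yang J, Liu Y, Li Y and Deng X-H 2026 Uniqueness of complete
sets of mutually unbiased bases in dimension seven, arXiv:2612.23626

\bibitem{NSW} Nietert S, Szil\'agyi Z and Weiner M 2020 Rigidity and a
common framework for mutually unbiased bases and $k$-nets
\textit{J. Combin. Des.} \textbf{28} 869 (arXiv:1907.02469)

\bibitem{Balian} Balian R and Itzykson C 1986 Observations sur la
m\'ecanique quantique finie \textit{C. R. Acad. Sci. Paris} I \textbf{303}
773

\bibitem{Haagerup} Haagerup U 2008 Cyclic $p$-roots of prime length $p$ and
related complex Hadamard matrices, arXiv:0803.2629

\bibitem{Gluck} Gluck D 1990 A note on permutation polynomials and finite
geometries \textit{Discrete Math.} \textbf{80} 97

\bibitem{Hiramine} Hiramine Y 1989 A conjecture on affine planes of prime
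order \textit{J. Combin. Theory} A \textbf{52} 44

\bibitem{RS} R\'onyai L and Sz\H{o}nyi T 1989 Planar functions over finite
fields \textit{Combinatorica} \textbf{9} 315

\bibitem{Bjorck} Bj\"orck G 1990 Functions of modulus 1 on $Z_n$ whose
Fourier transforms have constant modulus, and ``cyclic $n$-roots''
\textit{Recent Advances in Fourier Analysis and its Applications}
(Dordrecht: Kluwer) p 131

\bibitem{Benoist} Benoist Y 2024 Fourier transform in cyclic groups,
arXiv:2406.11529

\bibitem{IK} Iarrobino A and Kanev V 1999 \textit{Power Sums, Gorenstein
Algebras, and Determinantal Loci} (Lecture Notes in Mathematics vol 1721)
(Berlin: Springer)

\bibitem{Eisenbud} Eisenbud D 1988 Linear sections of determinantal
varieties \textit{Amer. J. Math.} \textbf{110} 541

\bibitem{Conca} Conca A, Mostafazadehfard M, Singh A K and Varbaro M 2018
Hankel determinantal rings have rational singularities \textit{Adv. Math.}
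\textbf{335} 111 (arXiv:1709.05685)

\bibitem{LS} Lov\'asz L and Schrijver A 1981 Remarks on a theorem of R\'edei
\textit{Studia Sci. Math. Hungar.} \textbf{16} 449

\bibitem{BG} Ball S and G\'acs A 2009 On the graph of a function over a
prime field whose small powers have bounded degree \textit{European J.
Combin.} \textbf{30} 1575

\bibitem{Stepanov} Stepanov S A 1969 On the number of points of a
hyperelliptic curve over a finite prime field \textit{Izv. Akad. Nauk SSSR
Ser. Mat.} \textbf{33} 1171

\bibitem{HP} Hanson B and Petridis G 2021 Refined estimates concerning
sumsets contained in the roots of unity \textit{Proc. London Math. Soc.}
\textbf{122} 353
\end{thebibliography}

\end{document}
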